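\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\g}{\mathfrak g}
\newcommand{\Ad}{\operatorname{Ad}}
\begin{document}

\begin{center}
{\bf\Large On the smoothness of inverses in locally convex calculus}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small
{\sc Abstract.}
We study when the continuity of an inverse forces its smoothness, and settle
Problems D.4.12 and D.4.13 of Gl\"ockner and Neeb. There are three main results.
First, a group with smooth multiplication and continuous inversion is a Lie
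group, whatever the locally convex model space. On Fr\'echet manifolds no
assumption on the inversion is needed. Second, a smooth family of
diffeomorphisms with continuous inverses need not have smooth inverses. There is
a counterexample which is a cubic polynomial, and a K\"othe echelon space carries
a counterexample exactly when it is not normable. Third, a group with $C^1$
multiplication and a $C^1$ exponential chart, modelled on a sequentially complete
space, is a Lie group.

2020 {\it Mathematics Subject Classification}. Primary 22E65; Secondary 58C15,
46T20, 46A45.

{\it Key words and phrases}. Infinite dimensional Lie groups, families of
diffeomorphisms, inverse function theorem, K\"othe spaces.
}

\section{Introduction}

On Banach manifolds, the implicit function theorem makes inverses depend
smoothly on their data. Beyond Banach spaces that theorem fails, and the
smoothness of inverses becomes a separate requirement. It is an axiom in
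Milnor's definition of a Lie group \cite{Mi}, and it has to be verified
whenever a map into a diffeomorphism group is to be smooth. In their recent
monograph \cite{GN}, Gl\"ockner and Neeb ask whether continuity suffices in
these two situations.
\begin{itemize}
\item Problem D.4.12: Let $(F_p)_{p\in N}$ be diffeomorphisms of $M$ such that
$(p,x)\mapsto F_p(x)$ is smooth and $(p,y)\mapsto F_p^{-1}(y)$ is continuous.
Is the second map smooth?
\item Problem D.4.13: Let $G$ be a manifold and a group, with smooth
multiplication and continuous inversion. Is the inversion smooth? In particular,
can this fail for a Fr\'echet manifold?
\end{itemize}
We show that the answer is negative for the first problem and affirmative for
the second.

Section \ref{calc} collects the calculus that we need. In section \ref{crit}
the smoothness of a continuous family of inverses is reduced to a single first
order estimate. For the left translations of a group this estimate is
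automatic, which solves Problem D.4.13 (section \ref{groups}). In general it
is not, as the two counterexamples of section \ref{ex} show. Section
\ref{class} decides Problem D.4.12 for each K\"othe echelon space, and thereby
for each nuclear Fr\'echet space with a basis. In section \ref{expo} we lower
the differentiability required of the multiplication to $C^1$, in the presence
of an exponential chart. Section \ref{concl} explains the role of
associativity and states what remains open.

All spaces are real and Hausdorff. Manifolds are modelled on locally convex
spaces and have no boundary, and $1\le k\le\infty$.

\section{Some calculus}\label{calc}

We use the calculus of \cite{GN,Mi}. A continuous map $f$ on an open subset of
a locally convex space is $C^1$ if its directional derivatives $df(x)v$ exist
and are jointly continuous in $(x,v)$. It is $C^{j+1}$ if, in addition, $df$ is
$C^j$. For Fr\'echet spaces, smoothness in this sense is the same as
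smoothness in the sense of \cite{KM}. The chain rule holds, and a continuous map
on a product is $C^1$ if its partial derivatives $d_1f$, $d_2f$ exist and are
continuous. If the segment from $x$ to $x'$ lies in the domain of a $C^1$ map
$f$, then
\begin{equation}\label{mv}
f(x')-f(x)=\int_0^1df\big(x+\sigma(x'-x)\big)(x'-x)\,d\sigma .
\end{equation}
By (\ref{mv}), the chain rule for $f\circ c$ at $0$ holds even if the curve $c$
is differentiable only at $0$.

\begin{lemma}\label{lin}
Let $Z$ be open in a locally convex space and let $A:Z\times E\to E'$ be
continuous. Suppose that each $A(z)=A(z,\cdot)$ is a topological isomorphism,
with inverse $B(z)$.
\begin{itemize}
\item[(i)] $B:Z\times E'\to E$ is continuous at all points of $\{z_0\}\times E'$
if and only if, for every continuous seminorm $\|\cdot\|$ on $E$, there is a
continuous seminorm $\|\cdot\|'$ on $E'$ such that $\|B(z)w\|\le\|w\|'$ for all
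$w$ and all $z$ in some neighbourhood of $z_0$.
\item[(ii)] If $A$ is $C^k$ and $B$ is continuous, then $B$ is $C^k$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) The estimate expresses continuity at $(z_0,0)$. It gives continuity at
$(z_0,w_0)$ because
\[
B(z)w-B(z_0)w_0=B(z)\big(w-A(z)B(z_0)w_0\big).
\]
(ii) From $B(z+sh)-B(z)=-B(z+sh)\big(A(z+sh)-A(z)\big)B(z)$ we get
\[
d_1B(z,w)h=-B(z)\,d_1A\big(z,B(z)w\big)h ,
\]
while $d_2B(z,w)=B(z)$. If $B$ is $C^j$ with $0\le j<k$, both partial
derivatives are therefore $C^j$, and $B$ is $C^{j+1}$.
\end{proof}

Part (ii) is well known; for Fr\'echet spaces see \cite[I.5.3]{Ha}. So is the
following consequence.

\begin{lemma}\label{inv}
If a bijective $C^k$ map $f$ has an inverse $g$ of class $C^1$, then $g$ is
$C^k$.
\end{lemma}
\begin{proof}
In charts, $B(x)=df(x)^{-1}=dg(f(x))$ defines a continuous map $B$, which is
$C^{k-1}$ by Lemma \ref{lin}. Now use induction and $dg(y)w=B(g(y))w$.
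\end{proof}

\section{A first order condition equivalent to smoothness}\label{crit}

By a {\it $C^k$ family of diffeomorphisms} we mean a $C^k$ map
$F:N\times M\to M$ such that each $F_p=F(p,\cdot)$ is a $C^k$ diffeomorphism.
Its {\it inverse family} is always denoted by $H$, so that
$H(p,y)=H_p(y)=F_p^{-1}(y)$.

\begin{theorem}\label{main}
Let $F$ be a $C^k$ family of diffeomorphisms such that $H$ is continuous. Then
$H$ has directional derivatives with respect to $p$, given in charts by
\begin{equation}\label{d1}
d_1H(p,y)h=-dH_p(y)\,d_1F\big(p,H(p,y)\big)h .
\end{equation}
Moreover, the following conditions are equivalent.
\begin{itemize}
\item[$(0^\circ)$] In charts, for every $(p_0,y_0)$ and every continuous seminorm
$\|\cdot\|$ there is a continuous seminorm $\|\cdot\|'$ such that
$\|dH_p(y)w\|\le\|w\|'$ for all $w$ and all $(p,y)$ near $(p_0,y_0)$.
\item[$(1^\circ)$] The map $N\times TM\to TM$, $(p,w)\mapsto T(H_p)w$, is
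continuous.
\item[$(2^\circ)$] $H$ is $C^1$.
\item[$(3^\circ)$] $H$ is $C^k$.
\end{itemize}
\end{theorem}
\begin{proof}
Fix $(p,y)$, put $x=H(p,y)$ and work in charts around $p$, $x$ and $y$. Let
$x_s=H(p+sh,y)$. Then $x_s\to x$ as $s\to0$, by the continuity of $H$. We
examine the curve $c(s)=F(p,x_s)$, in which the parameter has been frozen at $p$.
Since $c(0)=y=F(p+sh,x_s)$, formula (\ref{mv}) gives
\[
\frac{c(s)-c(0)}s=\frac{F(p,x_s)-F(p+sh,x_s)}s
=-\int_0^1d_1F(p+\sigma sh,x_s)h\,d\sigma .
\]
The integrand tends to $d_1F(p,x)h$ uniformly in $\sigma$. Hence $c$ is
differentiable at $0$, with $c'(0)=-d_1F(p,x)h$. Now $x_s=H_p(c(s))$, and $H_p$
is a fixed $C^1$ map. This proves (\ref{d1}).

The equivalence of $(0^\circ)$ and $(1^\circ)$ is Lemma \ref{lin}\,(i), applied
to $A(p,y)=d_2F(p,H(p,y))$. Under $(1^\circ)$, the partial derivative $d_2H$ is
continuous, and so is $d_1H$ by (\ref{d1}). This gives $(2^\circ)$. To pass to
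$(3^\circ)$, apply Lemma \ref{inv} to the bijection $(p,x)\mapsto(p,F(p,x))$.
Finally, $(3^\circ)$ obviously implies $(1^\circ)$.
\end{proof}

In particular, it is enough that the maps $H_p$ satisfy Lipschitz estimates
which are locally uniform in $p$. We also recover the known affirmative answer
for Banach manifolds $M$ and arbitrary $N$, which is usually drawn from the
implicit function theorem with parameters \cite{G2}.

\begin{corollary}\label{banach}
If $k\ge2$ and $M$ is modelled on a Banach space, the conditions of Theorem
\ref{main} hold.
\end{corollary}
\begin{proof}
In charts, put $A(z)=d_2F(z)$. The map $d_1A(z,v)h$ is continuous and bilinear
in $(v,h)$. Hence $\|d_1A(z,v)h\|\le q(h)\|v\|$ for $z$ near a given $z_0$, with
a continuous seminorm $q$. By (\ref{mv}), $A$ is continuous for the operator
norm, and $(0^\circ)$ follows from the Neumann series.
\end{proof}

On Fr\'echet spaces, the estimate can fail only on a meagre set.

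\begin{corollary}\label{generic}
In Theorem \ref{main}, let $N$ and $M$ be open subsets of Fr\'echet spaces.
Then the estimates in $(0^\circ)$ hold at all points $(p_0,y_0)$ of a dense
$G_\delta$ set.
\end{corollary}
\begin{proof}
Let $(\|\cdot\|_j)$ be an increasing fundamental sequence of seminorms, and let
$A(p,y)=d_2F(p,H(p,y))$. The sets
\[
Z_{j,m}=\{z\in N\times M:\ \|v\|_j\le m\|A(z)v\|_m\text{ for all }v\}
\]
are closed, and for each $j$ they cover $N\times M$. By Baire's theorem,
$\bigcap_j\bigcup_m\operatorname{int}Z_{j,m}$ is dense.
\end{proof}

\section{Smoothness of the inversion of a group}\label{groups}

The assertion of Problem D.4.13 was known for Banach manifolds and for the unit
groups of continuous inverse algebras (\cite{G1}, \cite[Corollary 1.3.8]{GN}).
In the second case the proof rests on the identity used in Lemma
\ref{lin}\,(ii). Formula (\ref{d1}) replaces that identity when there is no
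linear structure.

\begin{theorem}\label{group}
Let $G$ be a $C^k$ manifold and a group whose multiplication $m$ is $C^k$. If the
inversion is continuous at the identity $e$, then it is $C^k$.
\end{theorem}
\begin{proof}
Since $(gx)^{-1}=x^{-1}g^{-1}$, the inversion is continuous everywhere. The left
translations form a $C^k$ family of diffeomorphisms $F=m$, whose inverse family
$H(g,y)=g^{-1}y$ is continuous. The map
\[
(g,w)\longmapsto T(H_g)w=Tm(0_{g^{-1}},w)
\]
is continuous as well. Thus $(1^\circ)$ holds, $H$ is $C^k$, and so is the
inversion $H(\cdot,e)$.
\end{proof}

\begin{corollary}\label{frechet}
A group which is a Fr\'echet manifold with smooth multiplication is a Lie group.
\end{corollary}
\begin{proof}
We have to show that every sequence $x_n\to e$ has a subsequence whose inverses
tend to $e$. Some open neighbourhood $O$ of $e$ has a compatible complete metric
$d$. Put $y_{j,n}=x_{j+1}\cdots x_n$ and $y_{n,n}=e$. Choosing the subsequence
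inductively, we can arrange that
\[
y_{j,n}\in O,\qquad d(y_{j,n},y_{j,n-1})\le2^{-n}\qquad(0\le j<n).
\]
Then $z_j=\lim_ny_{j,n}$ exists, and $d(z_j,e)\le2^{-j}$. The continuity of the
multiplication gives $z_{j-1}=x_jz_j$ and $z_0=y_{0,j-1}z_{j-1}$. Therefore
\[
x_j^{-1}=z_jz_{j-1}^{-1}=z_j\,z_0^{-1}\,y_{0,j-1}\longrightarrow
e\,z_0^{-1}z_0=e ,
\]
and Theorem \ref{group} applies.
\end{proof}

The topological step in this proof is classical. It goes back to Montgomery
\cite{Mo}, \.Zelazko \cite{Ze} and Brand \cite{Br}, and the argument above
follows Pfister \cite{Pf}. For general model spaces, continuity has to be
assumed, even if the space is complete. We include an example, of a kind
familiar from the theory of topological algebras.

\begin{example}
Let $I=\R\times\N$. Consider families $x=(x_i)_{i\in I}$, where the entry with
index $i=(r,n)$ is an element $x_i=\sum_{j=1}^nx_{ij}X^j$ of
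$X\R[X]/(X^{n+1})$. Let $E$ be the complete locally convex space of those
families for which all the norms
\[
\|x\|_{m,w}=\sum_{i,j}w(i)\,2^{mj^2}|x_{ij}|
\]
are finite. Here $m\in\N$, and $w:I\to[1,\infty)$ equals $1$ outside some
countable set. Each $x\in E$ has only finitely many nonzero entries, since
otherwise a suitable $w$ would make the sum diverge. Hence $x$ is nilpotent for
the entrywise product, and $\|xy\|_{m,w}\le\|x\|_{2m,w}\|y\|_{2m,w}$. So $E$ is a
group under the smooth law $x+y+xy$, the inverse of $x$ being
$\sum_{j\ge1}(-x)^j$.

Given $m$, $w$ and $\delta>0$, choose $r$ with $w(r,n)=1$ for all $n$. The
element with the single entry $\delta X$ at $(r,n)$ has norm $2^m\delta$. Its
inverse has $\|\cdot\|_{1,1}$-norm at least $\delta^n2^{n^2}$, which is unbounded
in $n$. Thus the inversion is discontinuous at $0$.
\end{example}

\section{Non-smoothness of continuous inverse families}\label{ex}

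The standard counterexamples to the inverse function theorem in Fr\'echet spaces
\cite[I.5.5]{Ha} are maps which fail to be locally bijective. For Problem
D.4.12 we need, on the contrary, a map $F:\R\times E\to E$ with the following
properties:
\begin{itemize}
\item[(i)] $F$ is smooth;
\item[(ii)] each $F_t$ is a smooth diffeomorphism of $E$;
\item[(iii)] the inverse family $H$ is continuous;
\item[(iv)] $H$ is not $C^1$.
\end{itemize}
We give two such maps, $P$ and $Q$. The first is a polynomial. The second leads
to an inverse family which is not $C^1$ on any open set.

\begin{definition}\label{adm}
Positive sequences $b_1\le b_2\le\cdots$ form an {\it admissible} matrix if for
each $j$ there are $l\ge j$ and $C$ such that, for all $n$,
\begin{equation}\label{admeq}
n\,b_j(n)\le Cb_l(n),\qquad b_j(n)\le Cb_l(n)^3,\qquad b_j(n)^3\le Cb_l(n).
\end{equation}
Let $K(b)$ be the Fr\'echet space of all real sequences $u$ for which the norms
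$\|u\|_j=\sup_nb_j(n)|u_n|$ are finite. For $u\in K(b)$ and $t\in\R$ put
\[
P(t,u)_n=\alpha_n(t)u_n+u_n^3,\qquad \alpha_n(t)=(nt-1)^2+\delta_n,\qquad
\delta_n=\frac{b_1(n)}{n\,b_n(n)}.
\]
\end{definition}

The basic case is $b_j(n)=n^j$. Then $K(b)$ is the space $s$ of rapidly
decreasing sequences, and $\delta_n=n^{-n}$. We write $e_n$ for the unit vectors.

\begin{theorem}\label{thP}
$P$ is a continuous polynomial of degree three on $\R\times K(b)$ with
properties (i)--(iv).
\end{theorem}

\subsection*{Proof of smoothness of $P$}
By (\ref{admeq}), multiplication by the sequence $(n)$ is continuous on $K(b)$.
The same holds for the bounded sequence $(\delta_n)$. Since
$b_j^2\le Cb_l^3\cdot b_l$, the coordinatewise product is a continuous bilinear
map on $K(b)$. So $P$ is a sum of restrictions of continuous multilinear maps
to diagonals, of degree at most three.\qed

\subsection*{Proof that $P_t$ is a diffeomorphism}
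Fix $t$. All $\alpha_n(t)$ are positive, and $\alpha_n(t)\ge1$ for large $n$.
Hence $c=\inf_n\alpha_n(t)>0$. Let $g_n:\R\to\R$ be the inverse of
$u\mapsto\alpha_n(t)u+u^3$. Then $g_n(0)=0$ and
\[
0<g_n'=\frac1{\alpha_n(t)+3g_n^2}\le\frac1c,\qquad
|g_n''|=\frac{6|g_n|}{(\alpha_n(t)+3g_n^2)^3}\le C_t ,
\]
with $C_t$ independent of $n$. Therefore $H_t(y)=(g_n(y_n))_n$ is a continuous
inverse of $P_t$ on $K(b)$. Furthermore,
\begin{align*}
|g_n(y_n+\sigma w_n)-g_n(y_n)-\sigma g_n'(y_n)w_n|&\le C_t\,\sigma^2w_n^2,\\
|g_n'(y_n)w_n-g_n'(\tilde y_n)\tilde w_n|&\le c^{-1}|w_n-\tilde w_n|
+C_t|y_n-\tilde y_n|\,|\tilde w_n| .
\end{align*}
As the product of $K(b)$ is continuous, these bounds show that $H_t$ is $C^1$,
with $dH_t(y)w=(g_n'(y_n)w_n)_n$. By Lemma \ref{inv} it is smooth.\qed

\subsection*{Proof of continuity of $H$}
For $\alpha>0$ we have $|\alpha u+u^3|\ge|u|^3$. Hence
$|H(t,y)_n|\le|y_n|^{1/3}$, and the last inequality in (\ref{admeq}) gives
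\[
\|H(t,y)\|_j\le\big(C\|y\|_l\big)^{1/3}\qquad\text{for all }t .
\]
So $H$ maps convergent sequences to bounded sequences. Each coordinate of $H$ is
a continuous function of $(t,y_n)$. Finally, a bounded and coordinatewise
convergent sequence converges in $K(b)$, because $b_j(n)/b_l(n)\le C/n$.\qed

\subsection*{Proof that $H$ is not $C^1$}
Put $w^{(n)}=\delta_nb_1(n)^{-1}e_n$. For $n\ge j$ we have
$\|w^{(n)}\|_j\le1/n$, so $w^{(n)}\to0$. On the other hand,
$\alpha_n(1/n)=\delta_n$, and therefore
\[
d_2H(1/n,0)\,w^{(n)}=b_1(n)^{-1}e_n .
\]
This vector has $\|\cdot\|_1$-norm $1$. Thus $d_2H$ is discontinuous at
$t=0$, $y=0$, $w=0$.\qed

The three terms of $P$ have separate tasks.
\begin{itemize}
\item The term $(nt-1)^2u_n$ degenerates at a different parameter for each $n$.
A fixed $t$ is affected by only finitely many of these degenerations, but every
neighbourhood of $0$ contains almost all of them.
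\item The term $\delta_nu_n$ keeps each derivative invertible. It is too small to
give a bound uniform in $t$.
\item The term $u_n^3$ gives a uniform bound for the inverses without changing
their derivatives at $0$. By Lemma \ref{lin}\,(ii), some nonlinear term is
indispensable.
\end{itemize}

\begin{corollary}
The map $(t,u)\mapsto(t,P(t,u))$ is a polynomial homeomorphism of $\R\times s$
whose derivative is a topological isomorphism at every point, but whose inverse
is not $C^1$.
\end{corollary}

We turn to the second example. From now on $\chi:\R\to[0,1]$ is a smooth function
which is positive exactly on $(0,1)$, with $\chi(1/2)=1$. For $x\in\R^\N$ put
\[
Q(t,x)_n=x_n-\chi(nt)\,2^{-n}\sin(2^nx_{n+1}).
\]

\begin{theorem}\label{thQ}
$Q$ has properties (i)--(iv) on $E=\R^\N$. There is also a map with properties
(i)--(iii) on this space whose inverse family is not $C^1$ on any nonempty open
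subset of $\R\times\R^\N$.
\end{theorem}
\begin{proof}
Each coordinate of $Q$ is a smooth function of finitely many variables, which
gives (i). The equation $Q(t,x)=y$ reads
\begin{equation}\label{rec}
x_n=y_n+\chi(nt)\,2^{-n}\sin(2^nx_{n+1})\qquad(n\in\N).
\end{equation}
For fixed $t$ we have $\chi(nt)=0$ for all large $n$. So (\ref{rec}) is solved by
finitely many backward substitutions, and (ii) follows.

For (iii), replace $x_L$ by $y_L$ and compute $x_{L-1},\dots,x_1$ from
(\ref{rec}). The results are continuous functions of $(t,y)$. They differ from
the true values by at most $2^{-L}$, since $|x_L-y_L|\le2^{-L}$ and each
substitution has Lipschitz constant at most $1$. Hence every coordinate of $H$ is
a uniform limit of continuous functions.

Suppose that $H$ is $C^1$ near some point $(0,y_0)$. By $(0^\circ)$ there are
$m$, $\delta>0$ and an open neighbourhood $Y$ of $y_0$ such that, for
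$|t|<\delta$ and $y\in Y$, the first coordinate of $dH_t(y)w$ depends only on
$w_1,\dots,w_m$. With $x=H(t,y)$ this means
\[
0=\frac{\partial x_1}{\partial y_{m+1}}=\prod_{n=1}^m\chi(nt)\cos(2^nx_{n+1}).
\]
For $0<t<\min(\delta,1/m)$ the factors $\chi(nt)$ are positive, and the open set
$H_t(Y)$ contains points at which none of the cosines vanishes. This
contradiction proves (iv), and it does so near every point $(0,y_0)$.

For the last assertion, enumerate the rational numbers as $(q_i)$ and take the
product of the maps $Q_{t-q_i}$ on $(\R^\N)^\N\cong\R^\N$.
\end{proof}

Thus the dense $G_\delta$ set in Corollary \ref{generic} can have empty interior.

\section{Classification of K\"othe echelon spaces}\label{class}

We say that a locally convex space $E$ has {\it property} (S) if no map
$\R\times E\to E$ satisfies (i)--(iv). A counterexample on a complemented
subspace extends by the identity on a complement. Hence (S) is inherited by
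complemented subspaces.

Let $1\le p<\infty$. Let $0\le a_1\le a_2\le\cdots$ be sequences such that for
each $n$ some $a_j(n)$ is positive. The K\"othe echelon space $\lambda^p(a)$
consists of the sequences $x$ for which all the seminorms
$\|x\|_j=\|(a_j(n)x_n)_n\|_{\ell^p}$ are finite. For $I\subseteq\N$, the sequences
supported in $I$ form a complemented subspace.

\begin{theorem}\label{koethe}
\begin{itemize}
\item[(a)] A Fr\'echet space with property (S) has a continuous norm.
\item[(b)] $\lambda^p(a)$ has property (S) if and only if it is normable.
\item[(c)] A nuclear Fr\'echet space with a basis has property (S) if and only
if it is finite dimensional.
\end{itemize}
\end{theorem}

The proof uses two lemmas, in both of which we assume $a_1(n)>0$ for all $n$. The
two cases in the first one correspond to Dragilev's classes $(d_1)$ and $(d_2)$
\cite{Dr}.

\begin{lemma}\label{schwartz}
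Suppose that $I\subseteq\N$ is infinite and that for each $j$ there is $l$ with
$a_j/a_l\to0$ on $I$. Then $\lambda^p(a)$ has a complemented subspace isomorphic
to $K(b)$ for an admissible matrix $b$.
\end{lemma}
\begin{proof}
We discard some of the $a_j$, pass to a subsequence of $I$ and renumber. In this
way we achieve $a_{j+1}(n)\ge2^na_j(n)$ for $n\ge j$, a property which persists
in further subsequences. The $\ell^p$-norms can then be replaced by supremum
norms. Put $c_{i,j}=\log(a_j/a_i)$. By a diagonal argument we may assume that the
limits
\[
\rho(i,j,l)=\lim_{n}\frac{c_{i,l}(n)}{c_{i,j}(n)}\in[1,\infty]\qquad(i<j\le l)
\]
exist. We shall divide all the $a_j$ by one positive sequence. This does not
change the isomorphism class, and the first inequality in (\ref{admeq}) holds in
any case. The other two need to be checked only for large $n$.

{\it Case 1: there is $i$ such that for each $j>i$ some $l$ satisfies
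$\rho(i,j,l)>4/3$.} Since $\rho(i,j,l)\rho(i,l,l')=\rho(i,j,l')$, we can even
find $l$ with $\rho(i,j,l)>3$. For $j>i$ put $b_j=a_j/a_i$. Then $b_j\ge1$, so
$b_j\le b_j^3$, and $b_j(n)^3\le b_l(n)$ for large $n$.

{\it Case 2: for each $i$ there is $j(i)>i$ such that $\rho(i,j(i),l)\le4/3$ for
all $l\ge j(i)$.} Choose $l(n)\to\infty$ so slowly that, for each $i$,
\[
c_{i,l(n)}(n)\le\tfrac32\,c_{i,j(i)}(n)\qquad\text{for all large }n .
\]
Put $b_i(n)=a_i(n)/a_{l(n)}(n)$. For large $n$ we have $b_i(n)\le1$, so
$b_i(n)^3\le b_i(n)$, and
\[
\log b_{j(i)}(n)=c_{i,j(i)}(n)-c_{i,l(n)}(n)\ge-\tfrac13\,c_{i,l(n)}(n)
=\tfrac13\log b_i(n).
\]
That is, $b_i(n)\le b_{j(i)}(n)^3$.
\end{proof}

\begin{lemma}\label{chain}
Suppose that for each $i\in\N$ there are an infinite set $I_i$, an index $l_i$
and constants $C_{i,m}$ such that, on $I_i$,
\[
a_i/a_{l_i}\to0\qquad\text{and}\qquad a_m\le C_{i,m}\,a_{l_i}\quad(m\in\N).
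\]
Then $\lambda^p(a)$ does not have property (S).
\end{lemma}
\begin{proof}
For each $L\ge2$ we choose distinct indices $n_L\in I_L,\dots,n_1\in I_1$, in
this order, and put
\[
f_{L,i}=\frac{e_{n_i}}{a_{l_i}(n_i)},\qquad
\varphi_{L,i}(x)=a_{l_i}(n_i)\,x_{n_i},\qquad
D_{L,i}=\frac{a_{l_i}(n_i)}{a_1(n_i)}\ge1 .
\]
Then $\|f_{L,i}\|_m\le C_{i,m}$, and $|\varphi_{L,i}(x)|$ is bounded both by
$\|x\|_{l_i}$ and by $D_{L,i}\|x\|_1$. The hypothesis allows us to make the choice
so that
\[
\|f_{L,L}\|_L\le2^{-L^2},\qquad
\|f_{L,i}\|_i\le L^{-1}D_{L,i+1}^{-L}\quad(i<L).
\]
Define $\chi_L(t)=\chi(L(L+1)t-L)$, which is nonzero exactly on
$(\frac1{L+1},\frac1L)$, and
\[
S_L(x)=\sum_{i<L}\sin\big(\varphi_{L,i+1}(x)\big)f_{L,i},\qquad
R(t,x)=x-\sum_{L\ge2}2^{-L}\chi_L(t)S_L(x).
\]
We verify (i)--(iv) for $R$.

Fix $m$, and put $m'=\max(l_1,\dots,l_m)$ and $C_m=1+\sum_{i<m}C_{i,m}$. For
$0\le j\le L$ and all $x$ we have
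\begin{equation}\label{SL}
\|d^jS_L(x)(v_1,\dots,v_j)\|_m\le C_m\|v_1\|_{m'}\cdots\|v_j\|_{m'} .
\end{equation}
Indeed, for the terms with $i<m$ we use $|\varphi_{L,i+1}(v)|\le\|v\|_{m'}$ and
$\|f_{L,i}\|_m\le C_{i,m}$. For those with $i\ge m$ we use
$|\varphi_{L,i+1}(v)|\le D_{L,i+1}\|v\|_1$ and $\|f_{L,i}\|_m\le\|f_{L,i}\|_i$.
Each derivative of $\chi_L$ grows only polynomially in $L$. So every termwise
derivative of the series converges uniformly when the directions stay in a
bounded set, and $R$ is smooth.

Outside $(0,\frac12)$ we have $R_t=\mathrm{id}$. For
$t\in[\frac1{L+1},\frac1L]$, the map $R_t$ changes only the coordinates
$n_1,\dots,n_{L-1}$, and $y=R_t(x)$ is solved by the backward substitutions
\begin{equation}\label{back}
\varphi_{L,i}(x)=\varphi_{L,i}(y)+2^{-L}\chi_L(t)\sin\varphi_{L,i+1}(x)
\qquad(i<L).
\end{equation}
This proves (ii), and the continuity of $H$ for $t\ne0$. On the same interval,
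(\ref{SL}) with $j=0$ gives $\|H(t,y)-y\|_m\le2^{-L}C_m$. Hence $H$ is also
continuous at the points with $t=0$.

Finally, choose $t_L$ with $\chi_L(t_L)=1$ and put $w_L=2^{L(L-1)}f_{L,L}$. Then
$t_L\to0$, and $w_L\to0$ because $\|w_L\|_L\le2^{-L}$. By (\ref{back}),
\[
\|d_2H(t_L,0)w_L\|_{l_1}\ge\big|\varphi_{L,1}\big(d_2H(t_L,0)w_L\big)\big|=1 .
\]
So $H$ is not $C^1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{koethe}]
(a) By a theorem of Bessaga and Pe\l czy\'nski \cite{BP}, a Fr\'echet space
without a continuous norm has a complemented subspace isomorphic to $\R^\N$.
Apply Theorem \ref{thQ}.

(b) Banach spaces have (S) by Corollary \ref{banach}. Let $\lambda^p(a)$ be
non-normable. By (a) we may assume $a_1>0$. Call an infinite set $I\subseteq\N$
{\it stable} if there is $l$ such that every $a_m/a_l$ is bounded on $I$.

Suppose first that some infinite set has no stable subset. Inside it we can
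choose infinite sets $J_1\supseteq J_2\supseteq\cdots$ such that $a_j/a_l\to0$ on
$J_j$ for some $l$ depending on $j$. A diagonal set satisfies the hypothesis of
Lemma \ref{schwartz}, and (S) fails by Theorem \ref{thP}.

Otherwise every infinite set has a stable subset. Since the space is not
normable, for each $i$ there are $l$ and an infinite set on which
$a_i/a_l\to0$. Let $I_i$ be a stable subset of it. For $l_i$ large enough, the
hypothesis of Lemma \ref{chain} is satisfied, and again (S) fails.

(c) By the Dynin--Mityagin theorem \cite[\S28]{MV}, an infinite dimensional
nuclear Fr\'echet space with a basis is isomorphic to some $\lambda^1(a)$. It is
not normable, so (b) applies.
\end{proof}

In particular, Problem D.4.12 has a negative answer for the Schwartz space, for
$C^\infty(X)$ with $X$ a compact manifold of positive dimension or an open subset
of $\R^d$, and for the holomorphic functions on the disc or the plane.

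\section{Groups with continuously differentiable multiplication}\label{expo}

We now weaken the remaining axiom, the smoothness of the multiplication. In
finite dimensions, $C^1$ multiplication already yields a Lie group; see Segal
\cite{Se}, and Birkhoff \cite{Bi} for Banach spaces under Fr\'echet-type
differentiability assumptions. Those proofs construct canonical coordinates by
methods which are not available in locally convex spaces. We show that the
existence of such coordinates is all that is needed. Formula (\ref{kappa}) below
is the classical expression for the derivative of the exponential function (cf.\
\cite{Ne}). Here it is used to produce the Lie bracket, which is not given in
advance.

\begin{theorem}\label{segal}
Let $G$ be a $C^1$ manifold modelled on a sequentially complete space, and a
group with $C^1$ multiplication. Put $\g=T_eG$. Suppose that $\exp:\g\to G$ is a
$C^1$ map such that
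\[
\exp((s+t)x)=\exp(sx)\exp(tx),\qquad T_0\exp=\mathrm{id},
\]
and that $\exp$ restricts to a $C^1$ diffeomorphism of an open $0$-neighbourhood
$U$ onto an open set. Then $G$ has a smooth atlas, compatible with its $C^1$
structure, for which it is a Lie group.
\end{theorem}
\begin{proof}
We may assume $U=-U$. Since $\exp(x)^{-1}=\exp(-x)$, the inversion is continuous
at $e$, and hence $C^1$ by Theorem \ref{group}. For $v\in T_gG$ let
$\theta(v)=g^{-1}v\in\g$. For $C^1$ curves $a,b$ in $G$ we have the product rule
\[
\theta\big((ab)'\big)=\Ad(b^{-1})\theta(a')+\theta(b').
\]
Put $\alpha(x)z=\Ad(\exp x)z$ and $\kappa(x)y=\theta(T_x\exp\,y)$. Both maps are
continuous on $\g\times\g$. For $x\in U$ the operator $\kappa(x)$ is invertible,
and $(x,z)\mapsto\kappa(x)^{-1}z$ is continuous.

Applying the product rule to $\exp x=\exp(x/n)^n$ gives
\[
\kappa(x)y=\frac1n\sum_{j=0}^{n-1}\alpha(-jx/n)\,\kappa(x/n)y .
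\]
The operators $\alpha(-tx)$, $0\le t\le1$, are equicontinuous, and
$\kappa(x/n)y\to y$. Therefore
\begin{equation}\label{kappa}
\kappa(x)y=\int_0^1\alpha(-tx)y\,dt .
\end{equation}
For $x\in U$, every $z\in\g$ has the form $\kappa(x)y$. Then
$\alpha(sx)z=\int_{-s}^{1-s}\alpha(-tx)y\,dt$ is differentiable in $s$, and
\[
D(x)z:=\frac d{ds}\Big|_{s=0}\alpha(sx)z=\big(1-\alpha(-x)\big)\kappa(x)^{-1}z .
\]
By rescaling, $D(x)z$ exists for all $x\in\g$. It is homogeneous of degree one in
$x$ and continuous in $(x,z)$. Since $s\mapsto\alpha(sx)$ is a one-parameter
group,
\[
\alpha(x)z-z=\int_0^1\alpha(sx)D(x)z\,ds .
\]

Given $x,y\in\g$, write $\exp(x+ty)=\exp(x)\exp(\xi(t))$ for small $t$, with
$\xi(t)\in U$. Then $\xi(t)/t\to\kappa(x)y$, and so
\[
\frac{\alpha(x+ty)z-\alpha(x)z}t
=\alpha(x)\int_0^1\alpha(s\xi(t))\,D\Big(\frac{\xi(t)}t\Big)z\,ds
\longrightarrow\alpha(x)D\big(\kappa(x)y\big)z .
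\]
Thus $\alpha$ is $C^1$, with $d_1\alpha(x,z)y=\alpha(x)D(\kappa(x)y)z$. Setting
$x=0$ shows that $D$ is bilinear, hence smooth. If $\alpha$ is $C^j$, then so is
$\kappa$, by (\ref{kappa}) and sequential completeness. The formula for
$d_1\alpha$ then shows that $\alpha$ is $C^{j+1}$. Consequently $\alpha$ and
$\kappa$ are smooth. By Lemma \ref{lin}\,(ii), so is $\kappa^{-1}$ on $U\times\g$.

Define $x*y\in U$ by $\exp(x*y)=\exp x\exp y$, on the open set of those
$(x,y)\in U\times U$ for which this is possible. This map is $C^1$, and by the
product rule its derivative in the direction $(u,v)$ is
\[
\kappa(x*y)^{-1}\big(\alpha(-y)\kappa(x)u+\kappa(y)v\big).
\]
By induction, $*$ is smooth.

Consider the charts $x\mapsto g\exp x$ on $U$, for $g\in G$. If
$g_1\exp x_1=g_2\exp x_2$, the transition map near $x_1$ is
$x\mapsto x_2*((-x_1)*x)$, which is smooth. Next, let $x'=\Ad(g)x$. The curve
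$g\exp(tx)g^{-1}\exp(-tx')$ has derivative zero by the product rule, because
$\alpha(tx')x'=x'$. So $g\exp(x)g^{-1}=\exp(\Ad(g)x)$, and for small $x,y$
\[
g\exp x\cdot h\exp y=gh\,\exp\big((\Ad(h^{-1})x)*y\big).
\]
Hence the multiplication is smooth for this atlas. The inversion is smooth by
Theorem \ref{group}.
\end{proof}

\section{Concluding remarks}\label{concl}

The two problems have opposite answers because, in a group, the inverse of a
translation is again a translation. Its derivative is thus controlled by the
derivative of the multiplication itself. Without associativity this is lost.

\begin{example}
On $\R\times\R^\N$ put $(t,x)\cdot(t',x')=(t+t',\,x+Q_t(x'))$. Since
$Q_0=\mathrm{id}$ and $Q_t(0)=0$, the point $(0,0)$ is a two-sided identity. The
multiplication is smooth, and all left and right translations are
diffeomorphisms. The right division is smooth. The left division
\[
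(t,x)\backslash(t'',x'')=\big(t''-t,\;Q_t^{-1}(x''-x)\big)
\]
is continuous but not $C^1$, by Theorem \ref{thQ}. So Theorem \ref{group} does not
extend from groups to loops.
\end{example}

Two questions are not decided here. We do not know whether every Fr\'echet space
with property (S) is normable; Theorem \ref{koethe} proves this only for K\"othe
echelon spaces and for spaces without a continuous norm. Nor do we know whether a
Fr\'echet group with $C^k$ multiplication, $k$ finite, always has a compatible Lie
group structure when no exponential chart is given.

\end{document}
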